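\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the Kuperberg--Schramm bounds\\
on the average kissing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A \emph{packing} is a family of closed round balls, of arbitrary radii, whose
interiors do not overlap. Two of its balls \emph{kiss}, or are
\emph{neighbors}, if they are tangent. If a packing $P$ has $n$ balls and $m$
kissing pairs, then the mean number of neighbors of a ball is $k(P)=2m/n$.
Write $k$ for the supremum of $k(P)$ over all finite packings in $\R^3$. This
note gives a short proof of the following result.

\begin{theorem}[Kuperberg and Schramm \cite{KS}]\label{main}
$$666/53\le k<8+4\sqrt3.$$
\end{theorem}

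Sharper bounds are known, with longer proofs. Eppstein, Kuperberg and Ziegler
\cite{EKZ} obtained $k\ge 7656/607\approx 12.613$ from an intricate compound
of 600-cells. With computer assistance, the upper bound was lowered to $13.92$
by Glazyrin \cite{G}, to $13.606$ by Dostert, Kolpakov and Oliveira
\cite{DKO}, and to $13.327$ by Bockhaus and Glazyrin \cite{BG}. We do not
improve on these numbers, and we use no result from any of these papers.

For the upper bound, we take from \cite{KS} the idea of measuring how much of
a sphere concentric with a ball is covered by its neighbors. There the ratio
of the two radii is the same for every ball. This gives $k\le 8+4\sqrt3$, and
strictness needs a second, non-explicit geometric argument, that the covered
fraction stays uniformly away from $1$ \cite[Remark~2]{KS}. Here each ball
chooses its own ratio. The result is an inequality for the degree sequence of
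the tangency graph, which seems not to have been stated before. It makes the
second argument unnecessary: the bound is strict because $8+4\sqrt3$ is not an
integer. (The general scheme of sharing each kissing pair between its two
balls is formalized in \cite[Theorem~4.1]{BG}.)

For the lower bound, we take from \cite{KS} the idea of joining copies of the
600-cell packing by inversions; see also \cite[\S3.3]{EKZ}. The proof in
\cite{KS} builds a chain of layers with a contracting map. It rests on four
properties of the 600-cell, left to be checked from coordinates, and on a
golden-ratio computation. We instead double the whole packing repeatedly, a
familiar operation on reflection configurations \cite[\S6.1]{CCS}. The
induction is a few lines long, and all that it needs to know about the
600-cell follows from the rotation angles of the icosahedron.

\section{The upper bound}

\begin{theorem}\label{upper}
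Let $P$ be a finite packing in $\R^3$ with $m$ kissing pairs, in which each
ball $B$ has $d(B)\ge2$ neighbors. Then
\begin{equation}\label{degrees}
m\le 2\sum_{B\in P}\sqrt{d(B)-1}.
\end{equation}
Consequently $k<8+4\sqrt3$.
\end{theorem}

The constant $\kappa=8+4\sqrt3$ appears because it solves
$\kappa=4\sqrt{\kappa-1}$.

\begin{proof}
When a ball of radius $s$ kisses a ball of radius $r$, give the first ball the
share $r/(r+s)$ and the second the share $s/(r+s)$. The shares add up to $m$.
So it suffices to show that the total share $W$ of a ball $B$ with $d\ge2$
neighbors is at most $2\sqrt{d-1}$.

We may take $B$ to be the unit ball. A neighbor of radius $r$ has center
$(1+r)u$ with $|u|=1$, and contributes $w=r/(1+r)$ to $W$. Let $\rho>0$ and
$|v|=1$. The point $\rho v$ is interior to this neighbor if and only if
$\rho^2+1+2r<2\rho(1+r)\,u\cdot v$, that is,
$$u\cdot v>h,\qquad\text{where}\quad 2h=(1-w)\rho+(1+w)/\rho.$$
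These $v$ form a cap of area $2\pi(1-h)$ if $h<1$, and the empty set
otherwise. The caps of the $d$ neighbors are disjoint, so $\sum(1-h)\le2$, or
\begin{equation}\label{shell}
2(d-2)\le (d-W)\rho+(d+W)/\rho.
\end{equation}
Since $W<d$, we can choose $\rho=\sqrt{(d+W)/(d-W)}$. Then
$d-2\le\sqrt{d^2-W^2}$, and so $W^2\le4(d-1)$. This proves (\ref{degrees}).

As long as $k(P)>2$, deleting a ball with fewer than two neighbors increases
$k(P)$. To bound $k$, we therefore need only consider packings to which
(\ref{degrees}) applies. Let $ax+b$ be the line that agrees with the strictly
concave function $4\sqrt{x-1}$ at $x=14$ and $x=15$. Its slope is
$a=4(\sqrt{14}-\sqrt{13})<1$. The line is on or above the function at every
positive integer, so (\ref{degrees}) gives $k(P)\le a\,k(P)+b$. It is strictly
below the function at $\kappa\in(14,15)$, so $a\kappa+b<\kappa$. Hence
$$k\le\frac{b}{1-a}<\kappa.\qedhere$$
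\end{proof}

\begin{remark}
Numerically, $b/(1-a)\approx14.9268$ and $\kappa\approx14.9282$. Putting
$\rho=\sqrt3$ in (\ref{shell}) for every ball and summing recovers the
estimate $k\le\kappa$ of \cite{KS}.
\end{remark}

\section{The lower bound}

\begin{theorem}\label{lower}
For each $j\ge0$ there is a packing in $\R^3$ with $106\cdot2^j+12$ balls and
at least $666\cdot2^j+30$ kissing pairs. Consequently $k\ge666/53$.
\end{theorem}

We build the packings in the unit sphere $S^3$. Stereographic projection from
an uncovered point then carries them to $\R^3$ with the same tangencies.
(Uncovered points are found just outside any ball, away from its kissing
points.)

Call a closed ball $H\subset S^3$ a \emph{window} of a packing $P$ if exactly
$12$ balls of $P$ meet $H$, their boundaries are orthogonal to $\partial H$,
and they form at most $30$ kissing pairs among themselves.

\begin{proof}
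Suppose that $P$ has $n$ balls, $m$ kissing pairs, and two disjoint windows
$H$ and $H'$. Let $I$ be inversion in $\partial H$. It preserves each of the
$12$ balls that meet $H$, and it moves all other balls of $P$ from outside $H$
to inside $H$. Thus $P'=P\cup I(P)$ is a packing, with $n'=2n-12$ balls and
$m'\ge2m-30$ kissing pairs. The new balls lie in $H$, so $H'$ is still a
window of $P'$. Since $I(P')=P'$, the ball $I(H')$ is a window too, and it
misses $H'$ because it lies in $H$. The step can therefore be repeated
indefinitely, and each time
$$n'-12=2(n-12),\qquad m'-30\ge2(m-30).$$
It remains to find a packing with two disjoint windows, $n=118$ and $m=696$.

Regard $S^3$ as the group of unit quaternions. The point
$\cos\theta+u\sin\theta$, where $u$ is an imaginary unit vector and
$0\le\theta\le180^\circ$, is at distance $\theta$ from $1$. It acts on $\R^3$
by conjugation as the rotation through $2\theta$ about $u$, and this action is
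a two-to-one homomorphism onto $SO(3)$ \cite[Chapter~3]{CS}. Let $G$ be the
preimage of the $60$ rotations of a regular icosahedron, a group of order
$120$. The only nontrivial rotations of the icosahedron through less than
$120^\circ$ are those through $72^\circ$ about its $12$ vertices. So $12$
points of $G$ are at distance $36^\circ$ from $1$, in the directions of these
vertices, and the rest of $G\setminus\{1\}$ is at distance at least
$60^\circ$.

Multiplication by an element of $G$ is an isometry, so the same holds around
every point of $G$. The balls of radius $18^\circ$ centered on $G$ thus form a
packing with $120\cdot12/2=720$ kissing pairs. Among the $12$ neighbors of one
ball, the distance between two centers increases strictly with the angle
between their directions. So only the closest pairs, which correspond to the
$30$ edges of the icosahedron, can kiss.

Delete the balls centered at $1$ and $-1$. This leaves $118$ balls and
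$720-24=696$ kissing pairs. Let $H$ be the ball centered at $1$ whose radius
$\alpha$ is given by
$$\cos\alpha\,\cos18^\circ=\cos36^\circ.$$
By the spherical Pythagorean theorem, $\partial H$ is orthogonal to the $12$
nearest balls. Also $\alpha<36^\circ$, while all other balls are at least
$60^\circ-18^\circ=42^\circ$ from $1$. Hence $H$ is a window. By symmetry so
is $-H$, and the two are disjoint.
\end{proof}

Theorems~\ref{upper} and~\ref{lower} together give Theorem~\ref{main}.

\end{document}
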